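\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\B}{\mathcal{B}}

\begin{document}
\title{The least area of a filling totally geodesic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An immersed totally geodesic surface $S$ fills a hyperbolic $3$-manifold $M$ of finite volume if every complementary component is simply connected or peripheral. We prove that then $\area(S)\geq\frac{2\pi}{5v_3}\vol(M)$, where $v_3$ is the volume of the regular ideal tetrahedron. Equality holds exactly when $M$ is tiled by regular ideal cubes and $S$ is the union of their midsquares. The constant is also optimal among closed manifolds. This is the three-dimensional counterpart of the sharp length bound for filling geodesics conjectured by Aougab and Huang. In dimension $d$, we show that the ratio of area to volume is at least a constant times $d^{3/2}$.
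\end{abstract}

\maketitle

\section{Introduction}
Let $M=\HH^3/\Gamma$ be a complete and oriented hyperbolic $3$-manifold of finite volume. By a \emph{totally geodesic surface} $S$ in $M$ we mean a finite union of complete, immersed, totally geodesic surfaces of finite area, counted without multiplicity. These may be non-orientable or have cusps, and they need not be in general position. We call $S$ \emph{filling} if the fundamental group of each component of $M\setminus S$ is trivial or parabolic. For closed $M$, this says that $S$ cuts $M$ into balls. We ask how small the area of a filling surface can be.

In dimension two the answer is known. Aougab and Huang~\cite{AH} conjectured that a filling pair of simple closed geodesics in genus $g$ is at least half as long as the boundary of the regular right-angled $(8g-4)$-gon. Sanki and Vadnere~\cite{SV} proved this by an isoperimetric inequality for families of polygons, and Gaster~\cite{Ga} gave a second proof. Gao, Wang and Wang~\cite{GWW} extended the bound to all filling multi-geodesics. The obstacle there is the presence of triangles, which they remove by surgery on the graph.

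In dimension three, Han~\cite{Han} showed that all but finitely many of the connected totally geodesic surfaces in a closed $M$ are filling. He also deduced from the linear isoperimetric inequality that $\area(S)>\vol(M)$ for every filling essential surface, totally geodesic or not. We know of no better general bound. Sharp information is available in one special case. Atkinson~\cite[Theorem 2.3]{At} proved that a compact right-angled polyhedron with $n$ vertices has volume less than $\frac{5v_3}{8}(n-10)$, and that the volume per vertex tends to $\frac{5v_3}{8}$ along some sequence of such polyhedra. Here $v_3=1.0149416\ldots$ is the volume of the regular ideal tetrahedron. His result bounds the area of the mirrors of a right-angled reflection group.

The extremal configuration is as follows (see~\cite{Co}). The regular ideal cube has dihedral angles $\pi/3$ and volume $5v_3$, and it tiles $\HH^3$. Each of its three midsquares has area $2\pi/3$. The midsquares of all the tiles fit together into complete planes. These planes cut $\HH^3$ into the honeycomb $\{6,3,4\}$, whose cells are infinite right-angled polyhedra bounded by regular right-angled hexagons.

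Our main result says that no filling surface does better.

\begin{theorem}[Main Theorem]\label{thm:main}
If $S$ is a filling totally geodesic surface in $M$, then
$$\area(S)\geq\frac{2\pi}{5v_3}\vol(M).$$
Equality holds if and only if $M$ is tiled by regular ideal cubes and $S$ is the union of their midsquares.
\end{theorem}

\begin{cor}\label{cor:closed}
If $M$ is closed and $S$ is a filling totally geodesic surface in $M$, then $\vol(M)<5v_3|\chi(S)|$, where $\chi(S)$ is the Euler characteristic of the abstract surface. The constant $5v_3$ cannot be decreased.
\end{cor}

In terms of simplicial volume, the corollary reads $\|M\|<\frac52\|S\|$. We do not know whether it holds for filling essential surfaces which are not totally geodesic.

As in dimension two, the difficulty comes from small cells with few faces. We do not remove them by surgery. Instead, we prove a counting inequality which holds for an \emph{arbitrary} set of cells. We combine it with an isoperimetric inequality for polyhedra in which only some of the faces are counted.

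In dimension $d$, the linear isoperimetric inequality bounds the ratio of area to volume from below by $(d-1)/2$. Our second result shows that this is the wrong order of magnitude. The \emph{density} of a random family of hyperplanes in $\HH^d$ is its expected $(d-1)$-dimensional area per unit volume.

\begin{theorem}\label{thm:high}
There is a constant $c_0>0$ with the following property for all $d\geq2$. Suppose that the law of a random locally finite family of hyperplanes is invariant under $\mathrm{Isom}^+(\HH^d)$, and that all complementary cells are almost surely bounded. Then its density is at least $c_0d^{3/2}$. In particular, if a closed immersed totally geodesic hypersurface $S$ cuts a closed hyperbolic $d$-manifold $M$ into balls, then $\area(S)\geq c_0d^{3/2}\vol(M)$.
\end{theorem}

For random families the order $d^{3/2}$ is optimal. Indeed, the cells of a Poisson family are bounded once a geodesic crosses, on average, more than $d-1$ hyperplanes per unit length (see~\cite{BGR}), and this happens at a density asymptotic to $\sqrt{\pi/2}\,d^{3/2}$. We do not know whether closed manifolds attain this order.

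\section{Partitions into polyhedra}\label{sec:2}
In this section, we prove the counting inequality and state the key proposition.

Let $S$ be filling. Its preimage in $\HH^3$ is a locally finite family of planes. They divide $\HH^3$ into closed convex \emph{cells}, with finitely many $\Gamma$-orbits of cells, faces, edges and vertices. The stabilizer $\Gamma_P$ of a cell $P$ is trivial or parabolic. Accordingly, we call $P$ a \emph{finite cell} or a \emph{cusp cell}. A finite cell is a polyhedron of finite volume, possibly with ideal vertices. For a cusp cell, volumes, areas and numbers of faces or vertices are always taken modulo $\Gamma_P$.

A small horosphere at a parabolic fixed point $\xi$ of $\Gamma$ meets only the planes through $\xi$. These trace a doubly periodic family of lines on it, and there are three possibilities.
\begin{enumerate}
\item There are no lines. Then the horoball lies in a cusp cell.
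\item The lines are parallel. Then each strip lies in a cusp cell having exactly two faces through $\xi$. We call such faces \emph{peripheral}.
\item The lines cut the horosphere into bounded polygons. Then we call $\xi$ an \emph{ideal vertex}.
\end{enumerate}
Every cusp cell arises from (1) or (2). Both sides of a peripheral face are cusp cells. All the other faces are called \emph{ordinary}. They are polygons of finite area with trivial stabilizer.

For a vertex $v$ of a face $f$, let $\varepsilon(f,v)$ be the exterior angle. For a vertex $v$ of a cell $P$, let $g(P,v)$ be $2\pi$ minus the sum of the face angles at $v$. At an ideal vertex, these numbers are $\pi$ and $2\pi$. The surface $\partial P/\Gamma_P$, with its ideal vertices added, is a sphere for a finite cell, and a torus or an annulus for a cusp cell. Therefore, for ordinary $f$, the Gauss--Bonnet formula gives
\begin{equation}\label{eq:GB}
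\sum_v\varepsilon(f,v)=\area(f)+2\pi,\qquad
\sum_v g(P,v)=\area(\partial P)+\begin{cases}4\pi,&P\text{ finite},\\0,&\text{otherwise.}\end{cases}
\end{equation}

We use Euler's formula in the following standard form.

\begin{lemma}\label{lem:euler}
Suppose that the Euclidean plane, or a strip, is tiled by convex polygons, periodically under a cocompact group of translations. Let $\mathcal F$ be a union of $N$ orbits of tiles. A \emph{neighbor} of a tile is another tile of $\mathcal F$, or a boundary line of the strip, which shares a segment with it. Then the numbers of neighbors of representatives of the $N$ orbits add up to at most $6N$.
\end{lemma}
\begin{proof}
The neighbor relation defines a simple planar graph. A finite subgraph with $m$ vertices has at most $3m$ edges. Apply this to larger and larger blocks of periods.
\end{proof}

Now, let $\B$ be any $\Gamma$-invariant set of cells which contains all the cusp cells. An ordinary face is \emph{inner} if both adjacent cells belong to $\B$.

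\begin{lemma}\label{lem:vertex}
At every finite or ideal vertex $v$, we have
$$2\sum_{f\ni v,\ f\text{ inner}}\varepsilon(f,v)\leq3\sum_{P\ni v,\ P\in\B}g(P,v),$$
where the sums are taken modulo the stabilizer of $v$.
\end{lemma}
\begin{proof}
For ideal $v$, this is Lemma~\ref{lem:euler} applied on a horosphere. For finite $v$, we count maxima of height functions, following Banchoff~\cite{Ba}.

In $T_v\HH^3$, let the planes through $v$ be $\{\ell_i=0\}$. The tangent cone of a cell has the form $C=\{\sigma_i\ell_i\leq0\text{ for all }i\}$ with signs $\sigma_i$. The tangent cone of a face is obtained by turning one inequality into an equation. Say that a unit covector $\eta$ \emph{supports} a cell or a face if it is bounded above on its tangent cone. The covectors supporting $P$ form a spherical polygon of area $g(P,v)$. Those supporting $f$ form a lune of area $2\varepsilon(f,v)$. So it suffices to show that a generic $\eta$ supports at most three times as many inner faces as cells of $\B$.

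Replace each $\ell_i$ by $\ell_i-t_i$, with generic constants $t_i$. Now exactly three planes pass through each vertex. Each tangent cone becomes a nonempty polyhedron or polygon, whose recession cone is the original cone. If $\eta$ supports an inner face $f$, it attains its maximum on the perturbed face at a vertex $x$. Near $x$, the two adjacent perturbed cells are octants. They share two edges, along which $\eta$ decreases, and their third edges point in opposite directions. Hence $x$ is the maximum of $\eta$ on one of these two cells, and $\eta$ supports that cell. Assign $f$ to it. A perturbed cell has only one maximum and only three faces there, so it receives at most three faces.
\end{proof}

For $j=0,1,2$, let $A_j$ be the total area in $M$ of the ordinary faces with exactly $j$ adjacent cells in $\B$. Let $A_\infty$ be the total area of the peripheral faces. Thus $\area(S)=A_0+A_1+A_2+A_\infty$.

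\begin{lemma}\label{lem:count}
Let $F$ be the number of orbits of inner faces, and $C$ the number of orbits of finite cells in $\B$. Then
$$F-3C\leq\frac{A_2}{\pi}+\frac{3A_1}{4\pi}+\frac{3A_\infty}{2\pi}.$$
\end{lemma}
\begin{proof}
Sum Lemma~\ref{lem:vertex} over the orbits of vertices. By \eqref{eq:GB}, we obtain
$2(A_2+2\pi F)\leq3(2A_2+A_1+2A_\infty+4\pi C)$.
\end{proof}

We fix the constants
$$a=\frac{\log(2+\sqrt3)}{4}=0.3292394\ldots,\qquad b=\frac{5v_3}{4}-\pi a=0.2343406\ldots,\qquad a'=0.5707.$$
The geometric input for the main theorem is the following proposition.

\begin{prop}\label{prop:key}
Let $P$ be a cell, and mark a $\Gamma_P$-invariant set of its ordinary faces. Let $N$ be the number of marked faces, $A$ their total area, and $A'$ the total area of the unmarked ordinary faces.
\begin{enumerate}
\item If $P$ is a cusp cell, then $\vol(P)\leq aA+a'A'+bN$. If every face of $P$ is marked and equality holds, then $P$ is right-angled and its faces are regular right-angled hexagons.
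\item If $P$ is a finite cell and $\vol(P)>\frac18A+\frac25A'$, then
$$\vol(P)<aA+a'A'+b(N-6).$$
\end{enumerate}
\end{prop}

In \S\ref{sec:3} we deduce the main theorem from Proposition~\ref{prop:key}. The proposition is proved in \S\ref{sec:6}, using the estimates of \S\ref{sec:4} and \S\ref{sec:5}. Theorem~\ref{thm:high} is proved independently in \S\ref{sec:7}.

\section{Proof of Main Theorem}\label{sec:3}
In this section, we assume Proposition~\ref{prop:key} and prove Theorem~\ref{thm:main} and its corollary. We write
$$c=\frac{5v_3}{2\pi}=2a+\frac{2b}{\pi}=0.807664\ldots.$$

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We construct $\B$ by deletion, starting from the set of all cells. At each stage, mark a face of $P$ if the cell on its other side currently belongs to $\B$. If some finite cell $P\in\B$ satisfies
\begin{equation}\label{eq:small}
\vol(P)\leq\tfrac18A+\tfrac25A',
\end{equation}
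delete its orbit from $\B$. The process ends after finitely many steps.

Deletions only turn marked faces into unmarked ones, and $\frac18<\frac25$. Hence every deleted cell satisfies \eqref{eq:small} for the final marking. So the deleted cells have total volume at most $\frac18A_1+\frac45A_0$.

Proposition~\ref{prop:key} applies to each of the remaining cells. Their marked faces are the inner faces, each counted twice. So their total volume is at most $2aA_2+a'A_1+2b(F-3C)$. Adding the two bounds and using Lemma~\ref{lem:count}, we get
\begin{equation}\label{eq:total}
\vol(M)\leq cA_2+\Big(a'+\frac18+\frac{3b}{2\pi}\Big)A_1+\frac45A_0+\frac{3b}{\pi}A_\infty.
\end{equation}
The coefficient of $A_1$ is $0.807589\ldots$, and so the last three coefficients are strictly less than $c$. This proves $\vol(M)\leq c\area(S)$.

Suppose that equality holds. Then $A_0=A_1=A_\infty=0$, so no cell was deleted and every face is marked. Since Proposition~\ref{prop:key}(2) is strict, all the cells are cusp cells, and each attains equality in Proposition~\ref{prop:key}(1). A right-angled polyhedron bounded by regular right-angled hexagons is determined by one face and the side on which it lies. Hence the cells form the honeycomb $\{6,3,4\}$, and $\Gamma$ preserves the dual tiling by regular ideal cubes. Conversely, in such a tiling each cube contributes $5v_3$ to the volume and $2\pi$ to the area.
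\end{proof}

Equality does occur: take for $\Gamma$ a torsion-free, orientation-preserving subgroup of finite index in the symmetry group of the tiling.

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
The inequality follows from $\area(S)=2\pi|\chi(S)|$, since a closed manifold is not tiled by ideal cubes.

Let $P$ be a compact right-angled polyhedron with $n$ vertices. By \eqref{eq:GB}, we have $\area(\partial P)=\pi(n-8)/2$. Choose a torsion-free, orientation-preserving subgroup of finite index in its reflection group. The mirrors project to a filling totally geodesic surface $S$ in the quotient $M$, and
$$\frac{\vol(M)}{|\chi(S)|}=\frac{4\pi\vol(P)}{\area(\partial P)}=\frac{8\vol(P)}{n-8}.$$
Along Atkinson's sequence~\cite[Theorem 2.3]{At}, this tends to $5v_3$.
\end{proof}

\section{An inequality for polygons}\label{sec:4}
In this section, we prove an extremal property of the regular right-angled hexagon. It bounds an integral over a polygon by a linear function of the number of sides. Combining such a bound with Euler's formula is a classical method of Fejes T\'oth~\cite{FT}.

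Regard the unit disc in $\mathbb R^2$ as the Klein model of $\HH^2$, with center $o$ and polar angle $\varphi$. At Euclidean distance $s$ from $o$, put $y=(1-s^2)^{-1/2}$ if $s<1$, and $y=\infty$ otherwise. Thus $y$ is the hyperbolic cosine of the distance to $o$, and the hyperbolic area element is $dy\,d\varphi$. Define
$$E(y)=\int_1^y\Big(\frac1{2t}-a\Big)dt=\frac12\log y-a(y-1).$$
This function is concave, with its maximum at $y_0=1/(2a)=1.5186\ldots$, and
\begin{equation}\label{eq:values}
E(1.3)=0.0324\ldots,\qquad E(\sqrt3)=0.0336\ldots,\qquad E(y_0)=0.0381\ldots.
\end{equation}
Define $\gamma=0.0038\ldots$ by $b=2\pi E(\sqrt3)+6\gamma$.

\begin{lemma}\label{lem:polygon}
Let $D\subset\mathbb R^2$ be a convex polygon with $k\geq0$ sides, possibly unbounded, with $o$ in its interior. Let $Y(\varphi)$ be the minimum of $\sqrt3$ and the supremum of $y$ on $D$ in the direction $\varphi$. Then
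$$\int_0^{2\pi}E(Y(\varphi))\,d\varphi\leq b+\gamma(k-6).$$
Equality implies $k\leq6$. If equality holds and $k=6$, then $D$ is a regular right-angled hexagon centered at $o$.
\end{lemma}
\begin{proof}
Let $K(y)=\max\{E(y)-E(\sqrt3),0\}$. Its support is an interval $[y_-,\sqrt3]$, and $y_-<\sqrt2$ because $E(\sqrt2)=0.0369\ldots$. For a line at Euclidean distance $\delta>0$ from $o$, let $m(\delta)$ be the integral of $K(y)\,d\varphi$ along the whole line. Then
\begin{equation}\label{eq:sides}
\int_0^{2\pi}E(Y)\,d\varphi\leq2\pi E(\sqrt3)+\sum_{i=1}^km(\delta_i),
\end{equation}
where the $\delta_i$ are the distances from $o$ to the lines of the sides.

We claim that $m$ has a unique maximum, at $\delta=1/\sqrt2$. Put $x=(1-\delta^2)^{-1/2}$. We may assume $x<\sqrt3$, as $m$ vanishes otherwise. If $t$ is hyperbolic arclength on the line and $\varphi$ is measured from the perpendicular, then $y=x\cosh t$ and $\tan\varphi=\tanh t/(\delta x)$. For fixed $\varphi$, we have $\partial y/\partial\delta=y^3\delta/\cos^2\varphi$. Therefore
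$$m'(\delta)=2x^2\int_0^\infty K'(x\cosh t)\cosh t\,dt=2x\int_x^\infty K'(y)\frac{y\,dy}{\sqrt{y^2-x^2}}.$$
If $x<y_-$, this is positive, by integration by parts, because $y/\sqrt{y^2-x^2}$ is decreasing. If $y_-\leq x<\sqrt3$, define $T>0$ by $x\cosh T=\sqrt3$. Then
$$m'(\delta)=2x^2\int_0^T\Big(\frac1{2x}-a\cosh t\Big)dt=x\big(T-2\sqrt3\,a\tanh T\big).$$
At $x=\sqrt2$, we have $\tanh T=1/\sqrt3$ and $T=2a$, so $m'=0$. Since $T/\tanh T$ is increasing, $m'$ is positive for $x<\sqrt2$ and negative for $x>\sqrt2$. This proves the claim.

Let $H$ be the regular right-angled hexagon centered at $o$. It has area $\pi$, with $y=\sqrt2$ at the midpoints of its sides and $y=\sqrt3$ at its vertices. Hence \eqref{eq:sides} is an equality for $H$, and
$$2\pi E(\sqrt3)+6m(1/\sqrt2)=\int_H\frac{dy\,d\varphi}{2y}-\pi a.$$
Place $H$ on the unit hemisphere in the upper half-space, with $o$ at the top. The height of a point is then $1/y$, and the last integral is the volume of the region vertically above $H$. This region consists of $12$ of the $48$ congruent barycentric simplices of a regular ideal cube, so its volume is $5v_3/4$. Thus $m(1/\sqrt2)=\gamma$, and the inequality follows.

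In the case of equality, each side lies at distance $1/\sqrt2$ from $o$ and contains the whole chord $\{y\leq\sqrt3\}$ of its line. This chord subtends the angle $\pi/3$ at $o$, which gives the remaining assertions.
\end{proof}

\section{Refinement of the linear isoperimetric inequality}\label{sec:5}
In this section, we estimate the flux of a radial vector field through the boundary of a cell $P$, marked as in Proposition~\ref{prop:key}.

If $P$ is finite, let $p$ be any interior point, and let $\rho$ be the distance from $p$. If $P$ is a cusp cell, let $p$ be the fixed point of $\Gamma_P$, placed at $\infty$ in the upper half-space $\{(x,z):x\in\mathbb R^2,\ z>0\}$, and let $\rho=-\log z$. Let $u\in[0,1]$ be the outward normal derivative of $\rho$ on $\partial P$. It vanishes on peripheral faces.

\begin{prop}\label{prop:flux}
We have $\displaystyle\frac12\int_{\partial P}u\leq aA+a'A'+bN$.
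\end{prop}

As $a'>\frac12$, we may assume $N\geq1$. First, we enlarge each marked face $f$ to a polygon $D_f$, by forgetting the unmarked faces. Let $\Pi$ be the plane of $f$, and let $o\in\Pi$ be the foot of the perpendicular from $p$.

For finite $P$, use the Klein model centered at $p$. There $\Pi$ lies in an affine plane $\{\ell_f=1\}$, with $\ell_f$ linear. Let $D_f$ be the part of this affine plane on which $\ell_f\geq\ell_{f'}$ for all marked $f'$.

For a cusp cell, $\Pi$ is a hemisphere with center $x_f$ and radius $r_f$. The vertical projection of $P$ to $\mathbb R^2$ is a plane or a strip. Let $D_f$ be the part of it on which $r_f^2-|x-x_f|^2$ is maximal among all marked faces.

In both cases $D_f$ is a convex polygon in a Euclidean plane which contains, after rescaling, the Klein model of $\Pi$ centered at $o$. It contains $f$, and the cones from $p$ over the different polygons $D_f$ have disjoint interiors. The numbers $k_f$ of sides of these polygons satisfy
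\begin{equation}\label{eq:six}
\sum_fk_f\leq6N.
\end{equation}
For a cusp cell, this follows from Lemma~\ref{lem:euler}. For a finite cell, $k_f$ is at most the degree of the vertex $\ell_f$ in the edge graph of the convex hull of all the $\ell_{f'}$, and this graph is simple and planar.

Let $U_f$ be the part of the unmarked ordinary faces which lies in the interior of the infinite cone from $p$ over $D_f$. Define
$$Q_f=\int_f\Big(\frac u2-a\Big)-\int_{U_f}\Big(a'-\frac u2\Big).$$
The face $f$ may have many more sides than $D_f$, and so be rounder. The next lemma shows that the unmarked faces pay for whatever is gained in this way.

\begin{lemma}\label{lem:cone}
For each marked face $f$, we have $Q_f\leq b+\gamma(k_f-6)$.
\end{lemma}
\begin{proof}
We use the coordinates $(y,\varphi)$ of \S\ref{sec:4} on $\Pi$, and write $u(y)$ for the normal derivative of $\rho$ along $\Pi$. Let $h$ be the distance from $p$ to $\Pi$. From $u=\sinh h/\sinh\rho$ and $\cosh\rho=y\cosh h$, we get
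$$u(y)=\frac{w(y)}{y},\qquad w(y)=\Big(1+\frac{1-y^{-2}}{\sinh^2h}\Big)^{-1/2}\leq1.$$
For a cusp cell, the same holds with $h=\infty$ and $w=1$.

If $o$ is not an interior point of $D_f$, then $f$ lies in a half-plane whose boundary contains $o$. So $Q_f\leq\pi E(y_0)<2\pi E(\sqrt3)=b-6\gamma$, and we are done.

Assume now that $o$ is an interior point of $D_f$. Slice $f$ and $U_f$ by the half-planes bounded by the geodesic through $p$ and $o$. This gives $Q_f=\int_0^{2\pi}(I(\varphi)-J(\varphi))\,d\varphi$, where $I$ comes from $f$ and $J\geq0$ comes from $U_f$. By Lemma~\ref{lem:polygon}, it suffices to prove that
\begin{equation}\label{eq:ray}
I-J\leq E(Y)
\end{equation}
for almost every $\varphi$, where $Y=Y(\varphi)$ is defined by $D_f$.

\smallskip
\emph{Step 1: reduction.} As $E(Y)\geq0$, we may assume $I>0$. The ray from $o$ in the direction $\varphi$ then meets $f$ in an interval, which ends at some $y=y_1$. Since $u(y)$ is decreasing and $I>0$, the function $u/2-a$ is positive before this interval. Hence
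$$I\leq\int_1^{y_1}\Big(\frac{u(y)}2-a\Big)dy=E(y_1)-\int_1^{y_1}\frac{1-w(y)}{2y}\,dy.$$
So we may also assume that $\Delta=E(y_1)-E(Y)$ is positive. By \eqref{eq:values} and the concavity of $E$, this forces
$$1.3<y_1<Y\leq\sqrt3\qquad\text{and}\qquad\Delta<0.005.$$
Put $w_*=w(\sqrt3)$. The function $1-w$ is concave in the variable $1-y^{-2}$ and vanishes at $y=1$. Thus $1-w(y)\geq\frac32(1-y^{-2})(1-w_*)$ for $y\leq\sqrt3$. Since $\int_1^{1.3}\frac{3}{4y}(1-y^{-2})\,dy=0.043\ldots$, we obtain
\begin{equation}\label{eq:I}
I\leq E(y_1)-0.04\,(1-w_*).
\end{equation}

\smallskip
\emph{Step 2: the cost of the unmarked faces.} Use polar coordinates $(\rho,\theta,\varphi)$ at $p$, with the axis through $o$. For a cusp cell, normalize $\Pi$ to be the unit hemisphere and let $\theta=|x|$. In that case the formulas below hold with $\sin\theta$ replaced by $\theta$, and with both $\sinh\rho$ and $\cosh\rho$ replaced by $e^\rho$.

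The surface $\partial P$ is a radial graph $\rho=\rho(\theta,\varphi)$. Its area element is
$$\sinh\rho\sqrt{\sinh^2\rho+|\nabla\rho|^2}\,\sin\theta\,d\theta\,d\varphi,$$
and $u$ times the area element is $\sinh^2\rho\sin\theta\,d\theta\,d\varphi$.

Let $\theta_1<\theta_2$ be the coordinates of the points $y=y_1$ and $y=Y$ on our ray in $\Pi$. For $\theta_1<\theta<\theta_2$, the point of $\partial P$ in the direction $(\theta,\varphi)$ is in the interior of the cone over $D_f$, but not in $f$. So it belongs to $U_f$. Put $\mu=\sqrt3a-\frac12$ and $\lambda=0.02$. We have $3a^2+\lambda^2<0.3256<a'^2$. Hence the Cauchy--Schwarz inequality gives
$$J\geq\mu\int_{\theta_1}^{\theta_2}\sinh^2\rho\,\sin\theta\,d\theta+\lambda\int_{\theta_1}^{\theta_2}\sinh\rho\,\Big|\frac{\partial\rho}{\partial\theta}\Big|\sin\theta\,d\theta.$$

Let $\rho_1=\rho(\theta_1,\varphi)$. Write the minimum of $\sinh^2\rho$ on $[\theta_1,\theta_2]$ as $\kappa\sinh^2\rho_1$, with $0<\kappa\leq1$. The first term is at least $\kappa\mu X$, where $X=\sinh^2\rho_1\int_{\theta_1}^{\theta_2}\sin\theta\,d\theta$. For the second term, use $\sinh\rho\,d\rho=d(\sinh^2\rho)/(2\cosh\rho)$ on the range $\rho\leq\rho_1$. It is at least
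$$(1-\kappa)\,\lambda\,\frac{\sin\theta_1\sinh^2\rho_1}{2\cosh\rho_1}\geq(1-\kappa)\,\lambda\,\frac{y_1^2-1}{2y_1}\geq0.005\,(1-\kappa).$$
Here we used $\sin\theta_1\sinh\rho_1=\sqrt{y_1^2-1}$, $\ \sinh\rho_1/\cosh\rho_1\geq\sqrt{y_1^2-1}/y_1$ and $y_1>1.3$. We conclude that
\begin{equation}\label{eq:J}
J\geq\min\{\mu X,\,0.005\}.
\end{equation}

\smallskip
\emph{Step 3: comparison.} Along the plane $\Pi$, we have $\sinh^2\rho\sin\theta\,d\theta=u\,dy$, and $u\sinh\rho$ is constant. Therefore
$$X=\frac1{u(y_1)^2}\int_{y_1}^Yu^3\,dy\geq w_*^3\,\frac{Y^2-y_1^2}{2Y^2}\geq w_*^3\int_{y_1}^Y\frac y3\,dy.$$
The function $\frac{\mu y}3+\frac1{2y}$ decreases on $[1,\sqrt3]$, and its value at $\sqrt3$ is $a$. So $\mu y/3\geq-E'(y)$ on this interval, and $\mu X\geq w_*^3\Delta$. Now \eqref{eq:J} and $\Delta<0.005$ give
$$J\geq w_*^3\Delta\geq\Delta-0.015\,(1-w_*).$$
Together with \eqref{eq:I}, this yields $I-J\leq E(y_1)-\Delta=E(Y)$, which is \eqref{eq:ray}.
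\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flux}]
The sets $U_f$ are disjoint, and $a'-u/2>0$. By Lemma~\ref{lem:cone} and \eqref{eq:six},
\[
\frac12\int_{\partial P}u-aA-a'A'\leq\sum_fQ_f\leq bN+\gamma\sum_f(k_f-6)\leq bN.\qedhere
\]
\end{proof}

\section{Cusp cells and finite cells}\label{sec:6}
In this section, we prove Proposition~\ref{prop:key}. We begin with cusp cells.

\begin{proof}[Proof of Proposition~\ref{prop:key}(1)]
If the ordinary faces form the graph $z=z(x)$, then $\vol(P)=\int\frac{dx}{2z^2}=\frac12\int_{\partial P}u$. So the inequality is Proposition~\ref{prop:flux}.

If every face is marked, then $D_f=f$. Equality then forces equality in \eqref{eq:six}, and in Lemma~\ref{lem:polygon} for each face. Hence each face is a regular right-angled hexagon, centered at the top of its hemisphere. Its sides project to segments at distance $r_f/\sqrt2$ from $x_f$. Therefore the two faces at an edge both make the angle $\pi/4$ with the vertical plane through that edge, and $P$ is right-angled.
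\end{proof}

For a finite cell, we have to gain an additional $6b$. When the volume is large compared with the area, we find it by averaging over the center $p$. We use Santal\'o's formula, as in Croke's work on isoperimetric inequalities~\cite{Cr}. Write $V=\vol(P)$.

\begin{lemma}\label{lem:large}
If $P$ is finite and $V\geq0.26\,(A+A')$, then $V<aA+a'A'+b(N-6)$.
\end{lemma}
\begin{proof}
For a unit vector $\omega$ at $p$, let $\rho(p,\omega)$ be the distance to $\partial P$ in the direction $\omega$. In polar coordinates,
$$L(p):=\frac12\int_{\partial P}u-V=\int_{S^2}\sigma(\rho(p,\omega))\,d\omega,$$
where
$$\sigma(t)=\frac12\sinh^2t-\int_0^t\sinh^2s\,ds=\frac t2-\frac{1-e^{-2t}}4.$$
The function $\sigma$ is increasing, so $\Sigma(t)=\int_0^t\sigma$ is convex and $\Sigma(t)/t$ is increasing.

The Liouville measure on the oriented chords of $P$ has total mass $\pi(A+A')$. By Santal\'o's formula, the length $l$ of a chord has integral $4\pi V$, and $\Sigma(l)$ has integral $\int_PL$. Thus the mean chord length is $\bar l=4V/(A+A')\geq1.04$. By Jensen's inequality,
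$$\frac1V\int_PL\geq4\pi\frac{\Sigma(\bar l)}{\bar l}\geq\pi\Big(0.04+\frac{1-e^{-2.08}}{2.08}\Big)>1.44>6b.$$
Now apply Proposition~\ref{prop:flux} at a point $p$ with $L(p)>6b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}(2)]
By Lemma~\ref{lem:large}, we may assume that
\begin{equation}\label{eq:medium}
\tfrac18A+\tfrac25A'<V<0.26\,(A+A').
\end{equation}
We must show that $aA+a'A'-V>(6-N)b$. For $N\geq6$ this is clear, as $a'>a>0.26$.

Suppose $N\leq1$. Then $A\leq A'$, because orthogonal projection to the plane of a face does not increase area and maps the other faces over that face. So $V>0.2625\,(A+A')$, contrary to \eqref{eq:medium}.

Let $2\leq N\leq5$, and put
$$t=\frac{N}{N-1},\qquad T=\frac At+A',\qquad x=\frac VT,\qquad e=\min\{at,a'\}.$$
By \eqref{eq:medium}, we have $t/8<x<0.26\,t$. Moreover, $aA+a'A'-V\geq(e-x)T$.

Double $P$ across its largest marked face. The double has volume $2V$ and boundary area at most $2T$. By the isoperimetric inequality in $\HH^3$, the ball of volume $2V$ has boundary area at most $2T$ as well. A ball of radius $r$ has area $4\pi s^2$ and volume $4\pi s^3\int_0^1\tau^2(1+s^2\tau^2)^{-1/2}d\tau$, where $s=\sinh r$. Hence, for balls, $\vol/\area$ increases with $r$ and stays below $\frac12$, while $\area^3/\vol^2$ increases from $36\pi>113$. At $r=\frac12$ these two ratios are $0.1613\ldots$ and $131.1\ldots$.

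It follows that $x<\frac12$ and $(2T)^3\geq K(2V)^2$, where we may take $K=113$ always, and $K=131$ if $x\geq\frac16$. Therefore
$$aA+a'A'-V\geq\psi(x):=\tfrac12Kx^2(e-x).$$
On $[0,e]$ the function $\psi$ first increases and then decreases, so on a subinterval it is smallest at an endpoint. The following table completes the proof.
\[
\begin{array}{c|c|c|c|c|c}
N& e\geq & \text{range of }x & K & \psi\geq & (6-N)b<\\ \hline
2&0.5707&[1/4,\ 1/2]&131&1.150&0.938\\
3&0.4938&[3/16,\ 0.39]&131&0.705&0.704\\
4&0.4389&[1/6,\ 0.35]&131&0.495&0.469\\
5&0.4115&[5/32,\ 0.325]&113&0.352&0.235
\end{array}\qedhere
\]
\end{proof}

\section{Higher dimensions}\label{sec:7}
In this section, we prove Theorem~\ref{thm:high}. We use the inequality of Khatri and \v Sid\'ak~\cite{Kh,Si}: for a centered Gaussian measure, the measure of an intersection of symmetric slabs is at least the product of their measures.

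Let $D$ be the density of the family, which we may assume finite. Define $R$ by $\tanh R=\frac13$. Let $q$ be the probability that a given segment of length $R$ meets no hyperplane.

\begin{lemma}\label{lem:segment}
We have $q\leq\cosh(R/2)^{-(d-1)}$.
\end{lemma}
\begin{proof}
Let $\alpha$ be the angle of parallelism of $R/2$, so that $\sin\alpha=1/\cosh(R/2)$. Suppose that the segment lies in a cell, and join its endpoints to the circumcenter of that cell. One of the two joining geodesics makes an angle at most $\alpha$ with the segment, for otherwise neither could reach the perpendicular bisector.

By invariance, the direction from a fixed point to the circumcenter of its cell is uniformly distributed. A cap of angular radius $\alpha$ in $S^{d-1}$ has normalized measure at most $\frac12\sin^{d-1}\alpha$. Summing over the two endpoints gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
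In the Klein model, write the hyperplanes as $\langle x,e_i\rangle=\tanh t_i$, where $|e_i|=1$ and $t_i$ is the distance from the origin. The expected counting measure of the family is invariant, and so for every $\phi\geq0$,
$$\mathbb E\sum_i\phi(t_i)=2D\int_0^\infty\phi(t)\cosh^{d-1}t\,dt.$$

Let $Z$ be an independent centered Gaussian vector in $\mathbb R^d$, with covariance $\frac4{9d}$ times the identity. Let $\Omega$ be the event that $|\langle Z,e_i\rangle|<\tanh t_i$ whenever $t_i\leq R$. If $\Omega$ occurs and $|Z|\geq\frac13$, then the segment of length $R$ from the origin in the direction $Z$ meets no hyperplane. The Chernoff bound gives $\mathbb P(|Z|<\frac13)\leq(\frac14e^{3/4})^{d/2}<(\frac34)^d$. Hence, by Lemma~\ref{lem:segment},
\begin{equation}\label{eq:upper}
\mathbb P(\Omega)\leq\cosh(R/2)^{-(d-1)}+(3/4)^d.
\end{equation}

Let $G(v)$ be the standard Gaussian measure of $[-v,v]$. Apply the Khatri--\v Sid\'ak inequality conditionally on the family, and then Jensen's inequality. This gives
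$$-\log\mathbb P(\Omega)\leq-2D\int_0^R\log G\big(\tfrac32\sqrt d\tanh t\big)\cosh^{d-1}t\,dt.$$
Substitute $v=\frac32\sqrt d\tanh t$. Since $\tanh^2t\leq\frac19$, we have
$$\cosh^{d+1}t\leq\exp\big(\tfrac9{16}(d+1)\tanh^2t\big)\leq\exp(3v^2/8).$$
Therefore
$$-\log\mathbb P(\Omega)\leq\frac{4D}{3\sqrt d}\int_0^\infty|\log G(v)|\exp(3v^2/8)\,dv.$$
The last integral is finite and independent of $d$. Comparing with \eqref{eq:upper}, we get $D\geq c_0d^{3/2}$ for all large $d$.

For the remaining dimensions, note that a segment of length $R$ crosses at most $DR$ hyperplanes on average. So $DR\geq1-q\geq1-1/\cosh(R/2)$, and it suffices to decrease $c_0$.

Finally, let $S$ cut a closed manifold $M=\HH^d/\Gamma$ into balls. Passing to a double cover, we may assume that $M$ is oriented. Move the preimage of $S$ by a Haar-random element of $\mathrm{Isom}^+(\HH^d)/\Gamma$. The result is an invariant random family with bounded cells and density $\area(S)/\vol(M)$.
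\end{proof}

\end{document}
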